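\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ql}{\overline{\mathbf{Q}}_\ell}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Mloc}{\mathbf{M}^{\mathrm{loc}}}
\newcommand{\FL}{\mathcal{F}\ell}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
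\DeclareMathOperator{\Aut}{Aut}
\newcommand{\purpose}[1]{\begin{center}\emph{#1}\end{center}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{nearby}{Functoriality of Nearby Cycles}
\newtheorem*{dictionary}{Sheaf-Function Dictionary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Kottwitz's conjecture via the cyclic quiver]{Kottwitz's nearby cycles conjecture for \\ unitary local models via the cyclic quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Rostami's theorem that the nearby cycles complex on the Iwahori local model of an unramified even unitary similitude group is central for convolution, and that its semisimple trace function is central in the Iwahori-Hecke algebra. No degeneration of the affine Grassmannian is constructed. The commutation is proved instead for the Hall product on representations of a cyclic quiver, where on the generic fiber it is the Chinese Remainder Theorem. The trace statement is then deduced without checking that any commutation isomorphism respects Frobenius.
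\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper reproves the main theorem of Rostami \cite{Ro}. That theorem concerns the nearby cycles of a projective $\Z_p$-scheme $\Mloc$, the local model of a unitary Shimura variety with Iwahori level at an inert prime $p$.

\subsection*{Background and earlier proofs}

The local models of Rapoport and Zink \cite{RZ} have the same singularities as integral models of PEL Shimura varieties. The semisimple trace of Frobenius on their nearby cycles is therefore the local input for computing semisimple zeta functions. At Iwahori level the special fiber embeds in an affine flag variety, as in G\"ortz \cite{Go}, and this trace becomes an element of an Iwahori-Hecke algebra. Kottwitz conjectured that it is a specific central element.

Following an idea of Beilinson, Gaitsgory \cite{Ga} proved in equal characteristic that nearby cycles are central already as sheaves. Haines and Ng\^o \cite{HN} did this for the local models of $\GL$ and $\mathrm{GSp}$, and Rostami adapted their argument to unitary groups. Pappas and Zhu \cite{PZ} simplified the method and extended it to tamely ramified groups, using group schemes over $\Z_p[u]$; see also \cite{HR}. There are now versions for all groups in the language of v-sheaves \cite{AGLR,ALWY}. All these proofs of centrality form convolution products in a family that degenerates an affine Grassmannian to an affine flag variety. Each must first construct that family, the groups acting on it, and its convolution diagram.

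\subsection*{Setting and statement of the main theorem}

The setting is that of \cite{Ro}. Let $F$ be an imaginary quadratic field, $D$ a central division $F$-algebra of dimension $d^2$, and $*$ an involution of the second kind on $D$. Let $\mu$ be the minuscule cocharacter of the Shimura datum. The reflex field is taken to be $\Q$, which means that $d=2r$ and $\mu$ has signature $(r,r)$. The definitions of the local models are recalled in \S\ref{Slocal}.

\begin{maintheorem}
Let $p\neq2$ be inert in $F$, and assume that the similitude group of $(D,*)$ is quasi-split over $\Q_p$. Let $\Mloc$ be the Iwahori-level local model of $(D,*,\mu)$ over $\Z_p$.
\begin{enumerate}
\item $\Mloc$ is isomorphic to the standard local model $\M$ of the unramified unitary similitude group $\GU_d$.
\item Regard $Z=\mathrm{R}\Psi(\Ql)$ as a complex on the affine flag variety of $\GU_d$ over $\overline{\F}_p$. Then $Z$ is Iwahori-equivariant, and there are isomorphisms
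\[ Z*C\cong C*Z \]
natural in $C$, for all $C$ in the Iwahori-equivariant derived category. In particular this holds for all Iwahori-equivariant perverse sheaves $C$.
\item The semisimple trace function $\tau_Z$ is central in the Iwahori-Hecke algebra of $\GU_d$.
\end{enumerate}
\end{maintheorem}

Two things make the proof here simpler than the earlier ones.

First, matrices replace the degenerating affine Grassmannian. After unramified base change, $\M$ is smooth over the stack of representations of the cyclic quiver on which the full cycle $t$ acts by $p$. Up to translation, Iwahori-equivariant sheaves come from representations on which $t$ is nilpotent. When $p$ is invertible, an extension between representations of these two kinds splits uniquely, and this gives the commutation. The smoothness, transitivity and connectedness statements over $\Z_p$ that form the hard part of \cite{Ro} are replaced by the fact that block triangular matrices form a vector space. Loop groups appear only in characteristic $p$.

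Second, the hermitian form plays no part in the sheaf theory. Over $\overline{\F}_p$ the group is $\GL_d\times\mathbf{G}_m$, and the unitary structure survives only in Frobenius. It turns out that (2) implies (3) whether or not the isomorphisms respect Frobenius.

The argument uses no earlier centrality theorem and no lemma of \cite{Ro}. It also needs neither flatness of $\M$, intersection complexes, the perversity of nearby cycles, nor Gabber's K\"unneth theorem. On the other hand it is special to type $A$, and does not reach the generality of \cite{PZ}.

Several ideas are borrowed. Commuting two objects on the generic fiber, where their supports are disjoint, and then specializing is the idea of Beilinson and Gaitsgory. The Hall product of sheaves and the passage from lattice chains to the cyclic quiver are due to Lusztig \cite{Lu1,Lu2}. The compatibility of this passage with products of functions is in \cite{GV,VV}. Schiffmann \cite{Sch} used it to relate the centers of the Hall and Hecke algebras, which is the closest algebraic precedent. Local models are viewed as quiver Grassmannians in \cite[\S7.2]{PRS} and \cite{FLP}, and are studied through matrix equations in \cite{Go,PR}. The flag and Steinberg varieties of \S\ref{Snearby} are standard \cite{VV,SW}, as is the use of specialization to compare categories of sheaves \cite[\S6.1]{BBD}. What seems to be new is carrying out the degeneration in the Hall category, and the deduction of (3) from a purely geometric isomorphism.

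\subsection*{Outline of the paper}

\textbf{In \S\ref{Snotation}}, I fix notation and state the general facts that are quoted. \textbf{In \S\ref{Slocal}}, I put the local model in standard form. \textbf{In \S\ref{Shall}}, I define the Hall product and prove the commutation on the generic fiber. \textbf{In \S\ref{Snearby}}, I specialize it, and \textbf{in \S\ref{Sconv}}, I transfer it to the affine flag variety. \textbf{In \S\ref{Strace}}, I treat the trace function. \textbf{In \S\ref{Sproof}}, I assemble the proof.

\section{Notation and conventions}\label{Snotation}

Fix a prime $\ell\ne p$. Put $k=\overline{\F}_p$, $\eta=\operatorname{Spec}\overline{\Q}_p$ and $\Gamma=\operatorname{Gal}(\overline{\Q}_p/\Q_p)$. Let $W\subset\overline{\Q}_p$ be the ring of integers of the maximal unramified extension of $\Q_p$. The geometric fibers of a $W$-stack $X$ are $X_k$ and $X_\eta$, and $\kappa$ stands for either $k$ or $\eta$. Let $E=F\otimes\Q_p$, with ring of integers $\cO\subset W$.

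Every stack below is the quotient of a finite-type scheme by a smooth affine group. Its bounded constructible derived category of $\Ql$-sheaves, which is an equivariant derived category \cite{BL,LO}, is denoted $D(X)$. Complexes on ind-schemes have finite-type support, so pro-algebraic groups act on them through finite-type quotients. All functors are derived, and Tate twists over $W$ are ignored. Complexes on closed substacks are tacitly extended by zero. ``Generated'' means generated under shifts and cones.

\begin{nearby}[{\cite[XIII, \S2.1]{SGA7}, \cite[Th.\ finitude, 3.2]{SGA45}}]
For $X$ over $W$, nearby cycles form a triangulated functor $\Psi:D(X_\eta)\to D(X_k)$ with the following properties.
\begin{enumerate}
\item[(N1)] $\Psi$ commutes with smooth pullback and with proper representable pushforward.
\item[(N2)] For $C\in D(X)$ there is a natural map $C_k\to\Psi(C_\eta)$. It is an isomorphism if $X$ is smooth and $C$ is constant.
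\item[(N3)] There are natural associative cup product maps $\Psi A\boxtimes\Psi B\to\Psi(A\boxtimes B)$.
\end{enumerate}
The maps in \textup{(N2)} and \textup{(N3)} are compatible with \textup{(N1)}.
\end{nearby}

These statements pass from schemes to quotient stacks by smooth descent.

Let $Y$ be a finite-type $\F_p$-scheme. A \emph{$\Gamma$-complex} on $Y$ is a complex $C$ on $Y_k$ with a continuous action of $\Gamma$ covering the action on $Y_k$. For $y\in Y(\F_p)$, let $\tau_C(y)$ be the alternating sum of the semisimple traces of Frobenius on the $\Gamma$-modules $H^i(C)_y$.

\begin{dictionary}[{\cite[Proposition 10]{HN}}]
For a morphism $f$ of finite-type $\F_p$-schemes, $\tau_{f^*C}=\tau_C\circ f$, and $\tau_{f_!C}(y)$ is the sum of $\tau_C$ over the $\F_p$-points of $f^{-1}(y)$.
\end{dictionary}

The action of $\Gamma$ is not used before \S\ref{Strace}.

\section{The local model}\label{Slocal}

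\subsection{The PEL datum}

At $p$, the Iwahori-level PEL datum of $(D,*)$ consists of:
\begin{itemize}
\item the central simple $E$-algebra $\mathbb B=D^{\mathrm{opp}}\otimes\Q_p$, an involution $\iota$ of the second kind on it, and an $\iota$-stable maximal order $\cO_{\mathbb B}$;
\item a free $\mathbb B$-module $\mathbb V$ of rank one, with a non-degenerate alternating $\Q_p$-bilinear form $\psi$ satisfying $\psi(bv,w)=\psi(v,\iota(b)w)$;
\item a maximal chain of $\cO_{\mathbb B}$-lattices in $\mathbb V$, stable under $p^{\pm1}$ and under $\psi$-duality.
\end{itemize}
An $R$-point of $\Mloc$ \cite[Definition 3.27]{RZ} assigns to each lattice $N$ of the chain an $(\cO_{\mathbb B}\otimes R)$-submodule $K_N\subset N\otimes R$ with $R$-projective quotient. These submodules must be compatible with inclusions and with the isomorphisms $p:N\to pN$. They must satisfy $K_{N^\vee}=K_N^\perp$, and the quotients must satisfy the determinant condition of signature $(r,r)$.

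\subsection{The local model is standard}

Give $E^d$ the hermitian form $\phi(v,w)=\sum_j v_j\overline{w}_{d+1-j}$. Put
\[ \Lambda_i=p^{-1}\cO^i\oplus\cO^{d-i}\quad(0\le i\le d),\qquad \Lambda_{i+d}=p^{-1}\Lambda_i, \]
so that $\Lambda_i^\vee=\Lambda_{-i}$.

\begin{definition}
An $R$-point of the \emph{standard local model} $\M$ is a family of $(\cO\otimes R)$-submodules $K_i\subset\Lambda_i\otimes R$, locally direct summands of rank $r$ over $\cO\otimes R$,\footnote{In \cite{Ro} the rank is recorded as $d$ over $R$. The determinant condition prescribes the rank over $\cO\otimes R$, and that is the reading used here.} which is compatible with inclusions and periodicity and satisfies $K_{-i}=K_i^\perp$.
\end{definition}

The next argument is the usual Morita reduction. It uses two classical facts. A central simple $E$-algebra with an involution of the second kind is split \cite[8.8.3 and 10.2.2]{Sc}. A self-dual hermitian $\cO$-lattice has an orthonormal basis, because $E/\Q_p$ is unramified \cite[\S7]{Ja}.

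\begin{prop}\label{Pstandard}
$\Mloc\cong\M$.
\end{prop}

\begin{proof}
\framebox{the algebra} Write $\cO_{\mathbb B}=\End_{\cO}(N)$ for an $\cO$-lattice $N$. Then $\iota$ is the adjoint involution of a hermitian form on $N[1/p]$. Since $\iota$ preserves $\cO_{\mathbb B}$, the dual of $N$ is $\cO_{\mathbb B}$-stable, hence a multiple of $N$. Rescale the form to make $N$ self-dual. An orthonormal basis now identifies $(\cO_{\mathbb B},\iota)$ with $\Mat_d(\cO)$ and conjugate transpose.

Let $\varepsilon_{ij}$ be the matrix units. The decomposition $\mathbb V=\bigoplus\varepsilon_{ii}\mathbb V$ is orthogonal, and the maps $\varepsilon_{i1}:\varepsilon_{11}\mathbb V\to\varepsilon_{ii}\mathbb V$ are isometries. So the Morita equivalence $K\mapsto\varepsilon_{11}K$ preserves duals, orthogonal complements and the similitude group. Choose $\zeta\in\cO^\times$ with $\overline\zeta=-\zeta$. On $\varepsilon_{11}\mathbb V\cong E^d$ one has $\psi=\operatorname{Tr}_{E/\Q_p}(\zeta\phi')$ for a unique hermitian form $\phi'$. It defines the same duals and complements as $\psi$, since the trace form of $\cO$ is perfect.

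The determinant condition can be tested over $\cO$-algebras $R$, where $\cO_{\mathbb B}\otimes R=\Mat_d(R)^2$. An element $(b_1,b_2)$ has determinant $\det(b_1)^{r_1}\det(b_2)^{r_2}$ on a module whose Morita image has ranks $(r_1,r_2)$. The condition thus says $r_1=r_2=r$.

\framebox{the chain} It remains to put $\phi'$ and the resulting complete chain $\Lambda'_\bullet$ in standard form. The group is quasi-split and $d$ is even, so $\phi'$ is hyperbolic. The Gram determinant of any lattice therefore has even valuation. Hence $(\Lambda'_i)^\vee=\Lambda'_{a-i}$ with $a$ even, and after reindexing $a=0$. Orthonormal bases identify $(\Lambda'_0,\phi')$ with $(\Lambda_0,\phi)$. The two chains now correspond to two self-dual complete flags in the hermitian space $\Lambda_0/p\Lambda_0$. By Witt's theorem an isometry carries one flag to the other. It lifts to $\Lambda_0$ because the unitary group scheme of $\Lambda_0$ is smooth.
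\end{proof}

\subsection{The special fiber lies in the affine flag variety}\label{SSembed}

Define lattices $\lambda_i\subset\F_{p^2}((t))^d$ and a hermitian form by the same formulas, with $t$ in place of $p$. Let $G=\GU_d$ be the similitude group over $\F_p((t))$. Let $\cI$ be the stabilizer of $\lambda_\bullet$ in the loop group $LG$, and put $\FL=LG/\cI$. The standard bases identify $\Lambda_i/p\Lambda_i$ with $\lambda_i/t\lambda_i$. Replacing $K_i$ by its preimage $L_i\subset\lambda_i$ gives the embedding $\M_{\F_p}\subset\FL$ meant in the Main Theorem.

Over $k((t))$, the first factor of $\F_{p^2}\otimes k=k\times k$ and the multiplier identify $G$ with $\GL_d\times\mathbf G_m$. Write $\Fl$ and $I$ for the affine flag variety and the Iwahori subgroup of $\GL_d$ over $k$. Up to nilpotents, which \'etale sheaves ignore,
\begin{equation}\label{Esplit}
\FL_k=\Fl\times\Z,\qquad \cI_k=I\times L^+\mathbf G_m ,
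\end{equation}
and $L^+\mathbf G_m$ acts trivially. The fiber $\M_k$ lies in $\Fl\times\{1\}$. Convolution on $\FL_k$ is convolution on $\Fl$, with the $\Z$-coordinates added.

\section{The Hall product}\label{Shall}

\purpose{This section replaces the local model by a stack of matrices and proves the commutation in characteristic zero.}

\subsection{The local model is smooth over a stack of matrices}

A \emph{cyclic module} over $R$ is a $\Z/d$-graded $R[x]$-module $V=\bigoplus V_i$, where $\deg x=1$. This is the same as a representation of the cyclic quiver. Put $t=x^d$. Submodules and homomorphisms are always graded. Cyclic modules with every $V_i$ locally free of rank $n$ form the $W$-stack
\[ \cR_n=[\Mat_n^{\,d}/\GL_n^{\,d}]. \]
Define closed substacks
\[ \cN_n=\{t^n=0\}\subset\cR_n,\qquad \cX=\{t=p\}\subset\cR_r , \]
and let $A$ be the constant sheaf $\Ql$ on $\cX_\eta$. Note that $\cX_k\subset\cN_{r,k}$.

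A periodic lattice chain is a cyclic module: identify its terms in degrees $i+d$ and $i$ by the uniformizer, and let $x$ act by the inclusions. Let $\Lambda$ and $\lambda$ be the cyclic modules obtained from $\Lambda_\bullet\otimes_{\cO}W$ and $\lambda_\bullet\,\widehat\otimes_{\F_{p^2}}k$. If $e_1,\dots,e_d$ is the standard basis, then $\Lambda$ is free over $W[x]/(t-p)$ on the elements $p^{-1}e_i\in\Lambda_i$. Likewise $\lambda$ is free over $k[[x]]$ on the elements $t^{-1}e_i\in\lambda_i$, and $\Lambda/p\Lambda=\lambda/t\lambda$. In both cases there is exactly one generator in each degree.

\begin{lemma}\label{Lsmooth}
$\M_W$ is the scheme of submodules $K\subset\Lambda$ with $\Lambda/K\in\cX$, and the morphism $\M_W\to\cX$, $K\mapsto\Lambda/K$, is smooth.
\end{lemma}

\begin{proof}
For a $W$-algebra $R$ one has $\cO\otimes R=R\times R$, so $K_i=K_i'\times K_i''$. Duality says exactly that $K''_{-i}$ is the annihilator of $K_i'$. The other conditions on $K''_\bullet$ then follow from those on $K'_\bullet$, which gives the first claim. The fiber over $V\in\cX(R)$ is the scheme of surjections $\Lambda_R\to V$. By freeness of $\Lambda$, this is an open subscheme of the vector bundle $\bigoplus V_i$.
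\end{proof}

\subsection{Definition of the product}

Let $\cE_{m,n}$ be the stack of pairs $V'\subset V$ with $V/V'\in\cR_m$ and $V'\in\cR_n$. It comes with morphisms
\[ \cR_m\times\cR_n\xleftarrow{\ a\ }\cE_{m,n}\xrightarrow{\ b\ }\cR_{m+n},\qquad a=(V/V',V'),\quad b=V. \]
Concretely, $\cE_{m,n}$ is the space of $d$-tuples of block triangular matrices modulo the block triangular group. The map $a$ takes diagonal blocks, so it is smooth. The map $b$ is representable and proper, because being $x$-stable is a closed condition in a product of Grassmannians. The \emph{Hall product} on $\bigoplus_nD(\cR_{n,\kappa})$ is
\[ B*B'=b_*a^*(B\boxtimes B'). \]
It is associative: proper base change identifies both bracketings of a triple product with the pull-push through the stack of filtrations $V''\subset V'\subset V$. The full subcategory
\[ \Nil_\kappa=\bigoplus_n D(\cN_{n,\kappa}) \]
is closed under this product.

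\subsection{Commutation on the generic fiber}

\begin{definition}
Let $T$ be an object of a monoidal category, and let $\mathcal C$ be a full subcategory closed under products. A \emph{commutation rule} for $T$ on $\mathcal C$ is a family of isomorphisms $\sigma_B:T*B\to B*T$, natural in $B\in\mathcal C$, such that
\begin{equation}\label{Erule}
\sigma_{B*B'}=(1_B*\sigma_{B'})\circ(\sigma_B*1_{B'}).
\end{equation}
\end{definition}

\begin{prop}\label{Pgeneric}
$A$ has a commutation rule on $\Nil_\eta$.
\end{prop}

\begin{proof}
When $p$ is invertible, $t-p$ and $t^n$ are coprime. A module killed by their product is therefore functorially the direct sum of their kernels. So an extension of an object of $\cX$ by an object of $\cN_n$, or the other way around, splits uniquely. This says that $a$ is an isomorphism over $(\cX\times\cN_n)_\eta$ and over $(\cN_n\times\cX)_\eta$. In both cases $b$ becomes the direct sum map $s:(\cX\times\cN_n)_\eta\to\cR_{r+n,\eta}$. Define $\sigma_B$ to be
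\[ A*B\cong s_*(A\boxtimes B)\cong B*A . \]

The products $A*B*B'$, $B*A*B'$ and $B*B'*A$ are computed on three stacks of filtrations. Splitting off the kernel of $t-p$ identifies each of them with $\cX\times a^{-1}(\cN_m\times\cN_n)$ over $\eta$, preserving the total module and the three subquotients. The three arrows in \eqref{Erule} are induced by these identifications, so \eqref{Erule} holds.
\end{proof}

\section{Nearby cycles and the Hall product}\label{Snearby}

\purpose{This section shows that all objects and morphisms of $\Nil_k$ come from characteristic zero, so that the commutation rule specializes.}

\subsection{Flag complexes generate}

Choose a finite decreasing filtration $F^\bullet$ of $(W^n)^{\Z/d}$ by graded coordinate submodules, from $F^0=(W^n)^{\Z/d}$ down to $0$. Let $Q\subset\GL_n^{\,d}$ be its stabilizer, and let $U\subset\Mat_n^{\,d}$ be the space of $x$ with $xF^j\subset F^{j+1}$ for all $j$. The stack $\cF=[U/Q]$ of such filtered modules is smooth over $W$, with irreducible fibers. Forgetting the filtration is a proper representable morphism $f:\cF\to\cR_n$. Call $f_*\Ql$ a \emph{flag complex}. It is supported on $\cN_n$.

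\begin{lemma}\label{Lgenerate}
The $\kappa$-fibers of the flag complexes generate $\Nil_\kappa$.
\end{lemma}

\begin{proof}
By the graded Jordan normal form, a nilpotent cyclic module $V$ over a field is determined up to isomorphism by the graded dimensions of the $x^jV$. So $\cN_{n,\kappa}$ has finitely many orbits. Their stabilizers are connected, being open in the vector spaces $\End(V)$. Hence $\Nil_\kappa$ is generated by the extensions by zero of the constant sheaves on orbits.

Given $V$, choose $F^j$ with the graded dimensions of $x^jV$. On a non-empty open part of $\cF_\kappa$ one has $xF^j=F^{j+1}$ for all $j$, and there the module is isomorphic to $V$. So the image of $f_\kappa$ is the closure of the orbit of $V$. The fiber over $V$ is a single point, since any filtration in it has $F^j\supset x^jV$ with equal dimensions. Thus $(f_*\Ql)_\kappa$ is $\Ql$ on the orbit of $V$, and is otherwise supported on orbits of smaller dimension. Induction on that dimension finishes the proof.
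\end{proof}

\subsection{Nearby cycles give an equivalence}

\begin{prop}\label{Pequiv}
$\Psi:\Nil_\eta\to\Nil_k$ is an equivalence.
\end{prop}

\begin{proof}
Let $S=f_*\Ql$ and $S'=f'_*\Ql$ be flag complexes on $\cR_n$, with $\cF=[U/Q]$ and $\cF'=[U'/Q']$. By (N1) and (N2), the natural map $S_k\to\Psi(S_\eta)$ is an isomorphism, and likewise for $S'$. I claim that restriction
\begin{equation}\label{Ehom}
\Hom(S,S'[j])\longrightarrow\Hom(S_\kappa,S'_\kappa[j])
\end{equation}
is bijective for both $\kappa$ and all $j$. Granting this, $\Psi$ is bijective on morphisms between shifts of the generators in Lemma \ref{Lgenerate}, so it is fully faithful by the Five Lemma. Its essential image is then triangulated and contains generators of $\Nil_k$, so it is everything.

To prove the claim, let $h:\cF'\times_{\cR_n}\cF\to\cF'$ be the projection. By adjunction and proper base change, the source of \eqref{Ehom} is $\Hom(h_!\Ql,\Ql[j])$. The Bruhat decomposition of $\GL_n^{\,d}/Q$ into $Q'$-orbits stratifies $\cF'\times_{\cR_n}\cF$ over $W$ by the stacks
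\[ \cS_w=[(U'\cap wU)/H_w],\qquad H_w=Q'\cap wQw^{-1}, \]
where the $w$ are tuples of permutation matrices. Let $h_w$ be the restriction of $h$ to $\cS_w$. By excision and the Five Lemma, it suffices to show that
\[ \Hom(h_{w!}\Ql,\Ql[j])=H^j(\cS_w,h_w^!\Ql) \]
is unchanged by restriction to $\kappa$.

The map $h_w$ is the inclusion of a coordinate subspace into $[U'/H_w]$, followed by a smooth map to $[U'/Q']$. By relative purity and Poincar\'e duality \cite[XVI 3.7, XVIII 3.2.5]{SGA4}, $h_w^!\Ql$ is a shift of $\Ql$, compatibly with base change. The group $H_w$ is the semidirect product of a product $H$ of general linear groups with a group whose underlying scheme is an affine space. By homotopy invariance, $\cS_w$ has the cohomology of the classifying stack of $H$. This is the polynomial ring on the Chern classes, over the strictly henselian ring $W$ and over both $\kappa$ alike.
\end{proof}

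\subsection{Commutation on the special fiber}

\begin{prop}\label{Pspecial}
$\Psi A\in\Nil_k$ has a commutation rule on $\Nil_k$.
\end{prop}

\begin{proof}
The map $\Psi B\boxtimes\Psi B'\to\Psi(B\boxtimes B')$ of (N3) is an isomorphism whenever one factor, say $B'$, lies in $\Nil_\eta$. Indeed, by Lemma \ref{Lgenerate} one may take $B'=f_*\Ql$. The map is then the proper pushforward along $1\times f$ of the isomorphism (N1) for the smooth projection $\cR_m\times\cF\to\cR_m$.

Since $a$ is smooth and $b$ is proper, (N1) now gives
\[ \Psi B*\Psi B'\cong\Psi(B*B') \]
whenever one factor lies in $\Nil_\eta$. These isomorphisms respect associativity, since for three factors both composites are the map obtained in the same way from the stack of filtrations $V''\subset V'\subset V$. So the equivalence of Proposition \ref{Pequiv} carries the commutation rule of Proposition \ref{Pgeneric} to one for $\Psi A$.
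\end{proof}

\section{The convolution product}\label{Sconv}

\purpose{This section transfers the commutation to the affine flag variety of $\GL_d$. Everything in it is over $k$.}

\subsection{The Hall product induces convolution}

The points of $\Fl$ are the submodules $L\subset\lambda[x^{-1}]$ that are free over $k[[x]]$ with one generator in each degree, and $I=\Aut(\lambda)$. Let $Y_n$ be the projective scheme of submodules $L\subset\lambda$ with $\lambda/L\in\cN_n$. For such $L$, comparing ranks shows that each $L_{i+1}/xL_i$ is a line bundle. So $Y_n$ is an $I$-stable closed subscheme of $\Fl$, and every point of $\Fl$ contained in $\lambda$ lies in some $Y_n$. The group $I$ acts on $Y_n$ through $I_n=\Aut(\lambda/t^n\lambda)$. The morphisms
\[ q:[Y_n/I_n]\to\cN_n,\qquad L\mapsto\lambda/L, \]
define a functor $q^*$ from $\Nil_k$ to the equivariant derived category $D_I(\Fl)$.

\begin{lemma}\label{Lmonoidal}
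There are natural isomorphisms $q^*B*q^*B'\cong q^*(B*B')$, compatible with associativity.
\end{lemma}

\begin{proof}
Let $Y_{m,n}$ be the scheme of pairs $L'\subset L\subset\lambda$ with $\lambda/L\in\cN_m$ and $L/L'\in\cN_n$. The convolution of $C$ on $Y_m$ with $C'$ on $Y_n$ is defined in two steps. First pull $C\boxtimes C'$ back to $Y_{m,n}$ along $(L,L')\mapsto(L,g^{-1}L')$, where $g:\lambda\cong L$ is chosen locally and is unique up to $I$. Then push forward along $(L,L')\mapsto L'$.

Now $g$ identifies $\lambda/g^{-1}L'$ with $L/L'$. For $C=q^*B$ and $C'=q^*B'$, the first step is therefore the pullback of $B\boxtimes B'$ along $(\lambda/L,L/L')$. The map $Y_{m,n}\to Y_{m+n}$ is the base change along $q$ of $b:a^{-1}(\cN_m\times\cN_n)\to\cN_{m+n}$. Proper base change gives the isomorphism. The same description for chains $L''\subset L'\subset L\subset\lambda$ gives the compatibility with associativity.
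\end{proof}

\subsection{Equivariant complexes come from cyclic modules}

Since $\lambda$ is free, Nakayama's Lemma shows that the image of $q$ is the open substack $\cU_n\subset\cN_n$ where $V/xV$ has dimension at most one in each degree. Let $\cN_n^\circ\subset\cU_n$ be the closed substack where $V/xV$ is a line bundle in each degree. Its preimage is $Y_n^\circ=\{L\in Y_n: L\subset x\lambda\}$.

\begin{lemma}\label{Lgerbe}
For $n\geq1$, the functor $q^*:D(\cN_n^\circ)\to D_I(Y_n^\circ)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $V\in\cN_n^\circ(R)$ and put $\overline\lambda=(\lambda/t^n\lambda)\otimes R$. Surjections $\overline\lambda\to V$ exist locally on $R$. If $u$ and $u'$ are two of them, then $u'=ug$ for some $g\in\End(\overline\lambda)$, by freeness. Both $u$ and $u'$ are isomorphisms modulo $x$, so every such $g$ is invertible. Thus $I_n$ is transitive on surjections, and the stabilizer of $u$ is $1+\Hom(\overline\lambda,\ker u)$. As a scheme this stabilizer is the vector bundle $\bigoplus_i(\ker u)_i$.

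So $[Y_n^\circ/I_n]\to\cN_n^\circ$ is, smooth-locally on the target, the classifying stack of a smooth group whose underlying scheme is a vector bundle. Pullback along such a morphism is an equivalence, by homotopy invariance.
\end{proof}

\subsection{Commutation on the affine flag variety}

\begin{prop}\label{Ptransfer}
Put $T=q^*\Psi A$. \textbf{Assertion}: There are isomorphisms $T*C\cong C*T$, natural in $C\in D_I(\Fl)$.
\end{prop}

\begin{proof}
\framebox{support in $x\lambda$} Let $\cD^\circ\subset D_I(\Fl)$ consist of the complexes supported on $\bigcup Y_n^\circ$. It is closed under convolution. By Lemma \ref{Lgerbe}, each $C\in\cD^\circ$ comes from a complex on $\coprod\cN_n^\circ$. Let $C^\flat\in\Nil_k$ be its extension by zero, so that $q^*C^\flat=C$ functorially. Using Proposition \ref{Pspecial} and Lemma \ref{Lmonoidal}, define the natural isomorphism
\[ \sigma_C=q^*\sigma_{C^\flat}:T*C\to C*T. \]

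In fact $\sigma_{q^*B}=q^*\sigma_B$ for every $B$ with $q^*B\in\cD^\circ$. To see this, let $j$ be the open inclusion of $\coprod\cU_n$. Then $(q^*B)^\flat=j_!j^*B$, and $q^*$ sends $j_!j^*B\to B$ to the identity, so the equality follows from the naturality of $\sigma$. Taking $B=C^\flat*C'^\flat$ shows that \eqref{Erule} holds on $\cD^\circ$.

\framebox{arbitrary support} Let $\theta\in\cD^\circ$ be the skyscraper sheaf at $t\lambda$. The functor $-*\theta$ is translation by $t$, so it is an autoequivalence of $D_I(\Fl)$. For any $C$ one has $C*\theta^m\in\cD^\circ$ when $m$ is large. Define $\sigma_C$ to be the unique isomorphism with
\[ \sigma_C*1_{\theta^m}=(1_C*\sigma_{\theta^m})^{-1}\circ\sigma_{C*\theta^m}. \]
Apply \eqref{Erule} to the pairs $(\theta^m,\theta)$ and $(C*\theta^m,\theta)$. It shows that increasing $m$ by one convolves the right side with $1_\theta$. So $\sigma_C$ does not depend on $m$. It is natural in $C$, because any two objects admit a common $m$.
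\end{proof}

\section{The trace function}\label{Strace}

\purpose{This section deduces commutation of functions from isomorphisms of sheaves that need not respect the Galois action.}

Return to the unitary group $G$ over $\F_p((t))$. By Lang's theorem, $\FL(\F_p)=G(\F_p((t)))/\cI(\F_p)$. The Iwahori-Hecke algebra $\cH$ consists of the finitely supported $\cI(\F_p)$-invariant functions on this set, with convolution normalized so that $\cI(\F_p)$ has volume one. For a parahoric subgroup $\cP\supset\cI$ over $\F_p$, let $1_{\cP}\in\cH$ be its characteristic function, and let $C_{\cP}$ be the constant sheaf on the flag variety $\cP/\cI\subset\FL$.

\begin{lemma}\label{Lconstant}
Let $C$ be a $\Gamma$-complex on a geometrically connected $\F_p$-scheme $Y$, and suppose that its cohomology sheaves are constant on $Y_k$. \textbf{Assertion}: $\tau_C$ is a constant function.
\end{lemma}

\begin{proof}
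For every $y\in Y(\F_p)$, restriction $H^0(Y_k,H^i(C))\to H^i(C)_y$ is an isomorphism of $\Gamma$-modules.
\end{proof}

In particular, suppose that a $\Gamma$-complex on $\FL$ is equivariant for $\cP_k$ once $\Gamma$ is forgotten. Then its trace function is left $\cP(\F_p)$-invariant. To see this, apply the lemma to its pullbacks along the orbit maps $g\mapsto gy$ of the connected group $\cP$. This includes the case $\cP=\cI$.

\begin{prop}\label{Ptrace}
Let $Z$ be a $\Gamma$-complex on $\FL$. Suppose that, once $\Gamma$ is forgotten, $Z$ is $\cI_k$-equivariant and $Z*C_{\cP}\cong C_{\cP}*Z$. \textbf{Assertion}: $\tau_Z$ lies in $\cH$ and commutes with $1_{\cP}$.
\end{prop}

\begin{proof}
The preceding paragraph gives $\tau_Z\in\cH$. It suffices to show that $\tau_Z*1_{\cP}$ is left $\cP(\F_p)$-invariant and that $1_{\cP}*\tau_Z$ is right $\cP(\F_p)$-invariant. Both are then equal to $[\cP(\F_p):\cI(\F_p)]^{-1}\,1_{\cP}*\tau_Z*1_{\cP}$. Let $\pi:\FL\to LG/\cP$ be the projection, so that $Z*C_{\cP}=\pi^*\pi_*Z$.

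\framebox{left invariance} The $\Gamma$-complex $\pi^*\pi_*Z$ has trace function $\tau_Z*1_{\cP}$. Once $\Gamma$ is forgotten, it is isomorphic to $C_{\cP}*Z$, which is $\cP_k$-equivariant.

\framebox{right invariance} Choose a finite-type $\cP$-stable closed subscheme $Y\subset\FL$ supporting $Z$. Replace $\cP$ and $\cI$ by their quotients by a congruence subgroup acting trivially on $Y$. Let $\mathrm{ac},\mathrm{pr}:\cP\times Y\to Y$ be the action and the projection. The $\Gamma$-complex $C=\mathrm{ac}_!\,\mathrm{pr}^*Z$ has trace function $|\cI(\F_p)|\cdot(1_{\cP}*\tau_Z)$.

Now forget $\Gamma$. The map $\mathrm{ac}$ is the $\cI$-torsor $\rho:\cP\times Y\to\cP\times^{\cI}Y$ followed by the convolution map. Since $\cI$ is connected, $\rho_!\Ql$ has constant cohomology sheaves. By the projection formula, $C$ is an iterated extension of shifts of $C_{\cP}*Z\cong\pi^*\pi_*Z$. So the cohomology sheaves of $C$ are lisse on each fiber of $\pi$. These fibers are flag varieties, hence simply connected, and the sheaves are constant on them. By Lemma \ref{Lconstant}, $\tau_C$ is constant on each rational fiber of $\pi$.
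\end{proof}

\section{Proof of the Main Theorem}\label{Sproof}

\framebox{(1)} This is Proposition \ref{Pstandard}.

\medskip
\framebox{(2)} By Lemma \ref{Lsmooth}, $\M_k\subset\Fl$ is the preimage of $\cX_k$ in $Y_r$, and $q|_{\M_k}$ is the special fiber of the smooth morphism $\M_W\to\cX$. So (N1) gives $Z=q^*\Psi A$. In particular $Z$ is $I$-equivariant, and hence $\cI_k$-equivariant by \eqref{Esplit}.\footnote{There is no other equivariant structure on $Z$, since $Z$ is a shifted perverse sheaf \cite[\S4]{Il} and $\cI$ is connected. This fact is not used in the proof.} Proposition \ref{Ptransfer}, applied on each copy of $\Fl$ in \eqref{Esplit}, gives the natural isomorphisms $Z*C\cong C*Z$.

\medskip
\framebox{(3)} By the Bruhat-Tits decomposition \cite[\S3.3]{Ti}, $\cH$ is generated by the functions $1_{\cP}$ and the functions $1_{g\cI}$ with $g$ of length zero. By (2) and Proposition \ref{Ptrace}, $\tau_Z$ lies in $\cH$ and commutes with every $1_{\cP}$.

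An element of length zero shifts the chain $\lambda_\bullet$. By duality, the shift is $-cr$ when the multiplier has valuation $c$. Modulo $\cI$, these elements are therefore the powers of
\[ \omega_t=\begin{pmatrix}0&1_r\\ t\cdot1_r&0\end{pmatrix}, \]
which has multiplier $t$ and carries $\lambda_{i+r}$ to $\lambda_i$. Let $\omega_p$ be the same matrix with $p$ in place of $t$. Then $(K_i)_i\mapsto(\omega_pK_{i+r})_i$ is a $\Z_p$-automorphism of $\M$, so it preserves $\tau_Z$. In the standard bases, $\omega_p:\Lambda_{i+r}\to\Lambda_i$ and $\omega_t:\lambda_{i+r}\to\lambda_i$ are the same permutation matrix. On the special fiber the automorphism is thus $g\cI\mapsto\omega_tg\omega_t^{-1}\cI$. Hence $\tau_Z$ commutes with $1_{\omega_t\cI}$ as well, and $\tau_Z$ is central. \qed

\medskip
The usual argument now identifies the central element. Let $\cK\supset\cI$ be the stabilizer of $\lambda_0$. The following identity is the one that characterizes Kottwitz's function among central elements; see the introduction of \cite{HN}.

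\begin{corollary}
$\tau_Z*1_{\cK}=1_{\cK\mu(t)\cK}$.
\end{corollary}

\begin{proof}
Let $\M_0$ be the scheme of rank $r$ summands $K_0=K_0^\perp$ of $\Lambda_0$. It is a form of a Grassmannian, so it is smooth over $\Z_p$. The projection $\pi:\M\to\M_0$ is proper and is an isomorphism on generic fibers. Hence $\pi_*Z=\Ql$ as a $\Gamma$-complex, and $\tau_Z*1_{\cK}$ is the characteristic function of $\M_0(\F_p)$. By Witt's theorem, this set is the $\cK(\F_p)$-orbit of $\mu(t)\lambda_0$.
\end{proof}

\end{document}
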